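\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\mathbf{R}\!\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\Def}{\operatorname{Def}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Xx}{\mathcal{X}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\mm}{\mathfrak{m}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
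\newtheorem{example}[theorem]{Example}

\title{Derived equivalence without mutation equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Happel, two path algebras are derived equivalent exactly when their quivers are related by reflections. For $\tau_2$-finite algebras of global dimension two, Amiot and Oppermann replaced reflections by mutations of graded quivers with potential, and proved that these produce derived equivalences. We show that the converse fails, over every algebraically closed field of characteristic different from two.

To each oriented tree we attach a $\tau_2$-finite quadratic monomial algebra of global dimension two. Its derived category does not depend on the orientation, whereas the mutation class of the associated quiver determines the oriented tree. So a derived equivalence class can meet arbitrarily many mutation classes. The classes are separated by an invariant which is computed in characteristic two.

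The algebras are glued from copies of a $2$-representation-finite algebra defined by the Fano plane. We also prove that the cluster-tilting graph of this algebra is disconnected.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A basic problem of tilting theory is to describe derived equivalence classes by elementary moves. For hereditary algebras it was solved by Happel \cite{Hap}: the path algebras of two acyclic quivers are derived equivalent if and only if the quivers are related by reflections at sinks and sources.

Cluster-tilting theory suggests an answer in global dimension two. An algebra $\Lambda$ of global dimension at most two gives rise to a graded quiver with potential (graded QP), obtained by adding an arrow of degree one for each minimal relation. If $\Lambda$ is $\tau_2$-finite, then the Jacobian algebra of this QP is the endomorphism algebra of a cluster-tilting object in the generalized cluster category $\Cc_\Lambda$ \cite{Ami,Kel}. Amiot and Oppermann defined left and right mutations of graded QPs, and proved that two $\tau_2$-finite algebras whose graded QPs are related by such mutations are derived equivalent \cite[Corollary~6.14]{AO1}. This is one half of a two-dimensional Happel theorem. The other half holds for algebras of acyclic cluster type \cite{AO2} and for algebras arising from unpunctured surfaces \cite{AG}, and in both cases it is the starting point of a derived classification.

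These results depend on the connectedness of the cluster-tilting graph. The graph is known to be disconnected for the cluster categories of once-punctured closed surfaces \cite{Pla2,Lad2} and of the quiver $X_7$ \cite{Lad3}. However, we know of no earlier disconnected example of the form $\Cc_\Lambda$. Moreover, disconnectedness alone says nothing about the quivers that occur: in these examples one separates an object $T$ from its shift $T[1]$, and the two have the same quiver.

In this paper we prove that the second half of Happel's theorem is false in dimension two. It fails for algebras given by a tree with zero relations of length two, and it fails even if gradings and potentials are ignored.

The building block is the \emph{Fano algebra} $F$. Its quiver has a central vertex $o$, an arrow $p\to o$ for each of the seven points of the Fano plane, and an arrow $o\to l$ for each of the seven lines. The path $p\to o\to l$ is zero when $p$ lies on $l$. Fix a point $x$. For an oriented tree $\Delta$, let $\Lambda_\Delta$ be the algebra with one copy of $F$ for each vertex of $\Delta$, and with one arrow joining the corresponding copies of $x$ for each arrow of $\Delta$. Let $(Q_\Delta,W_\Delta)$ be its QP.

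\begin{theorem}[Proposition~\ref{prop:derived} and Theorem~\ref{thm:separate}]\label{thm:A}
Let $k$ be an algebraically closed field of characteristic different from two, and let $\Delta$ and $\Delta'$ be finite oriented trees.
\begin{enumerate}
\item The algebra $\Lambda_\Delta$ has global dimension two and is $\tau_2$-finite.
\item If $\Delta$ and $\Delta'$ have the same underlying graph, then $\Lambda_\Delta$ and $\Lambda_{\Delta'}$ are derived equivalent.
\item The quivers $Q_\Delta$ and $Q_{\Delta'}$ are mutation equivalent if and only if $\Delta$ and $\Delta'$ are isomorphic as oriented trees.
\end{enumerate}
\end{theorem}

The potential $W_\Delta$ is non-degenerate (Proposition~\ref{prop:nondeg}). So every sequence of mutations is allowed, and the failure is not caused by $2$-cycles.

\begin{corollary}\label{cor:A}
For each $n\geq 2$ there are at least $2^{n-2}$ derived equivalent $\tau_2$-finite algebras of global dimension two, each with $15n$ simple modules, no two of which are related by mutations of graded QPs, of QPs, or of quivers.
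\end{corollary}

In particular, cluster equivalent algebras need not satisfy the compatibility condition under which \cite[Theorem~8.7]{AO1} produces a graded derived equivalence. Pan \cite{Pan} has recently obtained such an equivalence over $\CC$ without this condition. The corollary shows that the condition is a real restriction.

Our second result concerns a single copy of $F$. In characteristic zero this algebra appears in the classification of Jacobsen, Sand{\o}y and Vaso \cite{JSV}, as one of two $2$-representation-finite algebras attached to the Heawood graph.

\begin{theorem}[Theorem~\ref{thm:rank} and Corollary~\ref{cor:disconnected}]\label{thm:B}
In characteristic different from two, the cluster-tilting graph of $\Cc_F$ is disconnected: the images of the tilting complexes $F$ and $F[1]$ lie in different components. The quiver of the QP of $F$ has no reddening sequence.
\end{theorem}

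The main point is Theorem~\ref{thm:A}(3). Invariants of the derived category or of the cluster category cannot prove it, because of (2). But (3) is a statement about quivers, so we are free to change the field. In characteristic two the Jacobian algebra of $F$ is infinite dimensional, and each vertex of $\Delta$ contributes one non-maximal prime ideal to the Jacobian algebra of $(Q_\Delta,W_\Delta)$. We define an order on these primes which is preserved by mutation and which recovers $\Delta$. The grading is used to show that the potential stays non-degenerate in characteristic two, and to identify it at the end of a mutation sequence.

Several ingredients have precedents. Ladkani used non-degenerate potentials with infinite dimensional Jacobian algebra to exclude reddening sequences, and for $X_7$ he did so in characteristic two \cite{Lad2,Lad3}. De Thanhoffer de V\"olcsey and Van den Bergh deduced non-degeneracy from the vanishing of traces in low degrees \cite{TV}. The derived equivalences in (2) are instances of a theorem of Ladkani on triangular matrix algebras \cite{Lad1}.

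\medskip

Section~\ref{sec:background} collects the facts on QPs that we use. In Section~\ref{sec:fano} we compute with the Jacobian algebra of $F$ in all characteristics. Parts (1) and (2) of Theorem~\ref{thm:A} are proved in Section~\ref{sec:gluing}, non-degeneracy in Section~\ref{sec:nondeg}, and part (3) in Section~\ref{sec:invariant}. Section~\ref{sec:cluster} contains the proof of Theorem~\ref{thm:B}.

\subsection*{Notation}
The letter $k$ denotes an algebraically closed field of characteristic different from two, and $K$ an algebraically closed field of any characteristic. Quivers are finite and have no loops. Paths are composed from left to right, modules are right modules, and $D$ is the duality over the ground field. Two quivers are mutation equivalent if some sequence of mutations transforms the first into a quiver isomorphic to the second.

\section{Background}\label{sec:background}

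\subsection{Algebras of global dimension two}

For a QP $(Q,W)$ over $K$, let $\widehat{KQ}$ be the complete path algebra and $\mm$ its arrow ideal. The Jacobian algebra $\Jac(Q,W)$ is the quotient of $\widehat{KQ}$ by the closed ideal generated by the cyclic derivatives $\partial_aW$. Its Jacobson radical is the image of $\mm$. The QP is \emph{reduced} if $W\in\mm^3$. A \emph{graded QP} is a QP with a function $d\colon Q_1\to\ZZ$ for which $W$ is homogeneous of degree one.

Let $\Lambda$ be a finite dimensional algebra of global dimension at most two, given by a quiver and a minimal set of relations. For each relation $r$ from $i$ to $j$ add an arrow $a_r\colon j\to i$ of degree one, and give the old arrows degree zero. Together with $W=\sum_r ra_r$ this defines the graded QP $(\widetilde Q,W,d)$ of $\Lambda$. By \cite[Theorem~6.10]{Kel} we have
\[
\widetilde\Lambda:=T_\Lambda\operatorname{Ext}^2_\Lambda(D\Lambda,\Lambda)\simeq K\widetilde Q/(\partial_aW\mid a\in\widetilde Q_1).
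\]
The algebra $\Lambda$ is \emph{$\tau_2$-finite} if and only if $\widetilde\Lambda$ is finite dimensional. In that case the generalized cluster category $\Cc_\Lambda$ is Hom-finite, Krull--Schmidt and $2$-Calabi--Yau, and the image of $\Lambda$ in it is a cluster-tilting object with endomorphism algebra $\widetilde\Lambda$ \cite{Ami}. Derived equivalent $\tau_2$-finite algebras have equivalent cluster categories \cite[Proposition~5.2]{AO1}.

\subsection{Mutation}\label{sub:mutation}

Let $i$ be a vertex of $(Q,W)$ which lies on no $2$-cycle. The mutation at $i$ is defined in \cite{DWZ} in two steps. The \emph{premutation} adds an arrow $[ab]$ for each path $ab$ with middle vertex $i$, and replaces each arrow $c$ at $i$ by an opposite arrow $c^*$. The new potential is $[W]+\sum[ab]b^*a^*$, where $[W]$ arises from $W$ by substituting $[ab]$ for $ab$. The \emph{reduction} then splits off a trivial summand, up to right equivalence, and leaves a reduced QP.

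If the quivers before and after the mutation have no $2$-cycles, then they are related by quiver mutation at $i$ \cite[Proposition~7.1]{DWZ}. A QP is \emph{non-degenerate} if no $2$-cycles occur in it or in any of its iterated mutations.

Both steps can be carried out for graded QPs \cite[Section~6.3]{AO1}. We only need one of the two versions given there. For $a$ ending at $i$ and $b$ starting at $i$, put
\[
d([ab])=d(a)+d(b),\qquad d(a^*)=1-d(a),\qquad d(b^*)=-d(b).
\]
By the graded splitting theorem \cite[Theorem~6.6]{AO1}, the right equivalence used in the reduction can be chosen to preserve degrees. The trivial summand is then graded, so the arrows removed by the reduction come in opposite pairs of total degree one.

The \emph{deformation space} $\Def(Q,W)$ is the quotient of $\mm$ by the closure of the span of the Jacobian ideal and all commutators.

\begin{theorem}[{\cite[Propositions~4.5, 6.1, 6.4 and 6.9]{DWZ}}]\label{thm:DWZ}
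Reduction does not change the Jacobian algebra or the deformation space. If $(Q',W')$ is the premutation of $(Q,W)$ at $i$ and $e=1-e_i$, then the substitution $ab\mapsto[ab]$ induces isomorphisms
\[
e\Jac(Q,W)e\simeq e\Jac(Q',W')e\qquad\text{and}\qquad \Def(Q,W)\simeq\Def(Q',W').
\]
If $\Jac(Q,W)$ is finite dimensional, then so is $\Jac(Q',W')$.
\end{theorem}

\section{The Jacobian algebra of the Fano plane}\label{sec:fano}

\subsection{Paths and flips}

Denote the arrows of $F$ by $u_p\colon p\to o$ and $w_l\colon o\to l$. The QP $(Q_F,W_F)$ of $F$ has an additional arrow $r_{lp}\colon l\to p$ whenever $p\in l$, and
\[
W_F=\sum_{p\in l}u_pw_lr_{lp}.
\]
So $A:=\widetilde F$ is the quotient of $KQ_F$ by the relations
\[
u_pw_l=0\quad(p\in l),\qquad \sum_{l\ni p}w_lr_{lp}=0,\qquad \sum_{p\in l}r_{lp}u_p=0 .
\]
It is convenient to remove the central vertex. Put $E=(1-e_o)A(1-e_o)$. Let $H$ be the quiver whose vertices are the seven points and the seven lines, with an arrow
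\[
l\to p\quad\text{if }p\in l,\qquad\qquad p\to l\quad\text{if }p\notin l .
\]
These arrows stand for $r_{lp}$ and $u_pw_l$. The relations of $E$ are obtained by multiplying the second family of relations above by some $u_q$ on the left, and the third by some $w_m$ on the right. Therefore $E$ is the quotient of $KH$ by the following relations: \emph{for any two vertices, the sum of all paths of length two from the first to the second is zero.}

Points and lines are the two \emph{types} of vertices of $H$. The automorphism group of the plane is transitive on each type. A duality of the plane exchanges the types and reverses the arrows of $H$.

There is no path of length two from a vertex to itself. Between distinct vertices of the same type there are exactly two such paths, since exactly two lines contain a given point and avoid another one, and dually. So each inner vertex of a path can be replaced in exactly one way, keeping all other vertices. We call this a \emph{flip}. The relations of $E$ say that a flip multiplies a path by $-1$.

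\begin{lemma}\label{lem:flips}
Let $i$ and $j$ be vertices of $H$.
\begin{enumerate}
\item Let $n\geq3$ be even if $i$ and $j$ have the same type, and odd otherwise. Then there is a path of length $n$ from $i$ to $j$.
\item Any two paths from $i$ to $j$ of the same length are related by flips.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Each vertex has at least three incoming and three outgoing arrows. For $n=3$, choose an arrow $a\to j$ with $a\neq i$ and a path of length two from $i$ to $a$. For larger $n$, first take any $n-3$ steps.

(2) This is clear for length $n\leq2$. Let $n=3$. Regard each path $i\to b\to a\to j$ as an edge joining $b$ to $a$. These edges form a simple bipartite graph in which every vertex has degree two, and a flip passes from an edge to an adjacent one. The graph is a disjoint union of cycles, and we must show that there is only one. If $i$ is a line, then there are at most three choices each for $a$ and $b$, and two cycles do not fit on six vertices. If $i$ is a point, then there are at most four choices each. In this case the edges are incidences, so there is no cycle of length four, and two cycles do not fit on eight vertices.

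Now let $(v_0,\dots,v_n)$ and $(v'_0,\dots,v'_n)$ be paths from $i$ to $j$ with $n\geq4$. Choose an arrow $a\to j$ with $a\notin\{v_{n-3},v'_{n-3}\}$. By the case $n=3$, flips in the last three steps achieve $v_{n-1}=v'_{n-1}=a$. The claim follows by induction.
\end{proof}

\subsection{Characteristic different from two}

A closed path $c$ of length six in $H$ is a hexagon with three distinct points and three distinct lines as vertices. Each of its three pairs of opposite vertices consists of a point and a line. Let $\nu(c)$ be the number of opposite pairs which are not incident, increased by one if the three points are collinear and the three lines are also concurrent.

\begin{lemma}\label{lem:sign}
A flip changes the parity of $\nu(c)$.
\end{lemma}

\begin{proof}
The definition of $\nu$ is self-dual, so it suffices to flip a line. Write the hexagon as
\[
p\to l\to q\to l'\to s\to l''\to p .
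\]
The two choices for $l$ are the lines through $q$ other than $pq$, and the vertex opposite to $l$ is $s$.

If $p,q,s$ are not collinear, then exactly one of the choices contains $s$, and nothing else in $\nu$ changes. If they are collinear, then neither choice contains $s$. The lines $l'$ and $l''$ meet the line $pq$ only in $s$ and in $p$ respectively, so their common point is not on $pq$. Exactly one choice for $l$ passes through that point. Thus the three lines are concurrent for exactly one choice.
\end{proof}

\begin{proposition}\label{prop:odd}
Suppose that $K$ has characteristic different from two. Then $E$ is a symmetric algebra, and $\dim e_iEe_j=2$ for all vertices $i,j$ of $H$. The algebra $A$ is finite dimensional.
\end{proposition}

\begin{proof}
Number the points so that the lines are $124$, $235$, $346$, $457$, $156$, $267$ and $137$. Write $(l,q,m)$ for the closed path $7\to l\to q\to m\to7$. In the cyclic list
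\begin{gather*}
(124,1,457),\quad(124,2,457),\quad(235,2,457),\\
(235,2,137),\quad(235,5,137),\quad(156,5,137),\\
(156,5,267),\quad(156,1,267),\quad(124,1,267)
\end{gather*}
consecutive paths differ by a flip. Since the list has odd length, these paths vanish in $E$. By Lemma~\ref{lem:flips}(2) and symmetry, all closed paths of length four vanish.

There is a closed path of length four at each vertex. So, by Lemma~\ref{lem:flips}(2), the paths of length $n$ from $i$ to $j$ vanish as soon as there is a path of length $n-4$ from $i$ to $j$. By Lemma~\ref{lem:flips}(1), only the following lengths remain.
\[
\begin{array}{c|c|c|c|c}
 & i=j & i\neq j\text{ of the same type} & i\to j & j\to i\\ \hline
\text{lengths} & 0,\ 6 & 2,\ 4 & 1,\ 3 & 3,\ 5
\end{array}
\]
Each of these homogeneous components of $e_iEe_j$ is spanned by any one of its paths.

Define a linear form $t$ on $KH$ by $t(c)=(-1)^{\nu(c)}$ on closed paths of length six, and by zero on all other paths. By Lemma~\ref{lem:sign} it descends to $E$. It satisfies $t(yy')=t(y'y)$, because $\nu$ is invariant under rotation. A length $n$ occurs in the table for $(i,j)$ if and only if $6-n$ occurs for $(j,i)$, and $t$ takes the value $\pm1$ on the product of two such paths. Hence all components in the table are non-zero, and the form $(y,y')\mapsto t(yy')$ is non-degenerate.

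Finally, $A$ is spanned by $e_o$ and the subspaces $E$, $w_lE$, $Eu_p$ and $w_lEu_p$.
\end{proof}

\subsection{Characteristic two}

The relations of $A$ are homogeneous for path length, so $\Jac(Q_F,W_F)$ is the completion of $A$ with respect to path length. Its corner at $1-e_o$ is the completion $\widehat E$ of $E$.

\begin{proposition}\label{prop:two}
Suppose that $K$ has characteristic two. Then every path of $H$ is non-zero in $\widehat E$. The ring $\widehat E$ is prime, and each of its non-zero prime ideals contains the radical.
\end{proposition}

\begin{proof}
Send the arrow $i\to j$ to $z$ times the matrix unit $e_{ij}$. Since $2=0$, this defines a homomorphism $\widehat E\to M_{14}(K[[z]])$. It is injective by Lemma~\ref{lem:flips}(2). Its image consists of the matrices whose $(i,j)$ entry involves $z^n$ only if there is a path of length $n$ from $i$ to $j$. Since $K[[z]]$ is a domain and any two vertices are joined by a path, $\widehat E$ is prime.

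Let $I$ be a non-zero ideal. Multiplying by paths, we find for each $i$ a non-zero element of $I$ in $e_i\widehat Ee_i=K+z^4K[[z^2]]$. Hence $I$ contains the scalar matrix $z^{2m}$ for some $m$. By Lemma~\ref{lem:flips}(1), the ideal $z^{2m}\widehat E$ contains the $(2m+3)$-th power of the radical. If $I$ is prime, it therefore contains the radical.
\end{proof}

\section{Gluing along a tree}\label{sec:gluing}

Let $\Delta$ be a finite oriented tree, and let $x$ be the chosen point of the Fano plane.

\begin{definition}
The algebra $\Lambda_\Delta$ is obtained from a product of copies $F^a$ of $F$, indexed by the vertices $a$ of $\Delta$, by adding an arrow $x^a\to x^b$ for each arrow $a\to b$ of $\Delta$. No relations are added. The new arrows are called \emph{bridges}.
\end{definition}

The quiver of $\Lambda_\Delta$ is a tree. Its relations are paths of length two, and the second arrow of a relation is never the first arrow of a relation. So $\Lambda_\Delta$ has global dimension two. In its graded QP $(Q_\Delta,W_\Delta,d)$, the quiver consists of copies of $Q_F$ and the bridges, and the potential is the sum of the copies of $W_F$.

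The bridges do not occur in $W_\Delta$. Let $f_a$ be the sum of the vertex idempotents of the copy $a$. Then $f_a\widetilde\Lambda_\Delta f_a=A$. If there is a path of length $m\geq1$ from $a$ to $b$ in $\Delta$, then
\begin{equation}\label{eq:tensor}
f_a\widetilde\Lambda_\Delta f_b\simeq Ae_x\otimes_K(e_xAe_x)^{\otimes(m-1)}\otimes_Ke_xA .
\end{equation}
If there is no path from $a$ to $b$, then $f_a\widetilde\Lambda_\Delta f_b=0$.

The next lemma follows from \cite[Theorem~4.9]{Lad1}. We include the short direct proof.

\begin{lemma}\label{lem:bridge}
Let $R$ and $S$ be finite dimensional bound quiver algebras of finite global dimension, with vertices $i$ and $j$ respectively. Let $B$ and $B'$ be obtained from $R\times S$ by adding an arrow $i\to j$ and an arrow $j\to i$ respectively, without new relations. Then $B$ and $B'$ are derived equivalent.
\end{lemma}

\begin{proof}
The algebra $B=(R\times S)\oplus(Re_i\otimes_Ke_jS)$ has finite global dimension, and it is projective as a left module over $R\times S$. Regard modules $X$ and $Y$ over $R\times S$ as $B$-modules on which the new arrow acts by zero. The exact sequence
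\[
0\to Xe_i\otimes_Ke_jB\to X\otimes_{R\times S}B\to X\to0
\]
gives a functorial triangle
\[
\RHom_B(X,Y)\to\RHom_{R\times S}(X,Y)\to\Hom_K(Xe_i,Ye_j)\to\RHom_B(X,Y)[1].
\]
Hence $\Dd^b(R)$ and $\Dd^b(S)$ embed fully faithfully in $\Dd^b(B)$, we have $\RHom_B(S,DR)=0$, and
\[
\RHom_B(DR,S[1])\simeq\Hom_K(D(e_iR),Se_j)\simeq Se_j\otimes_Ke_iR .
\]
So $T=DR\oplus S[1]$ has no self-extensions in non-zero degrees, and $\End(T)\simeq B'$. The module $DR$ generates $\Dd^b(R)$, since $R$ has finite global dimension. Thus the thick subcategory generated by $T$ contains all simple $B$-modules, and $T$ is a tilting complex.
\end{proof}

\begin{proposition}\label{prop:derived}
Over $k$, the algebra $\Lambda_\Delta$ is $\tau_2$-finite. Its derived category depends only on the underlying graph of $\Delta$.
\end{proposition}

\begin{proof}
The algebra $\widetilde\Lambda_\Delta$ is finite dimensional by \eqref{eq:tensor} and Proposition~\ref{prop:odd}. Removing an arrow from $\Delta$ leaves two oriented trees $\Delta_1$ and $\Delta_2$. Lemma~\ref{lem:bridge}, applied to $\Lambda_{\Delta_1}$ and $\Lambda_{\Delta_2}$, shows that reversing this arrow preserves the derived category.
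\end{proof}

\section{Graded mutation in arbitrary characteristic}\label{sec:nondeg}

We now show that the graded quivers obtained by mutating $(Q_\Delta,W_\Delta,d)$ do not depend on the ground field.

\subsection{Non-degeneracy}

Let $(Q,W,d)$ be a graded QP and $\delta\in\ZZ$. The projection of $\widehat{KQ}$ onto the possibly infinite linear combinations of paths of degree $\delta$ is continuous. It preserves the closed span of the Jacobian ideal and the commutators. So it acts on $\Def(Q,W)$, and we denote its image by $\Def(Q,W)_\delta$. Consider the condition
\begin{equation}\tag{$*$}
\Def(Q,W)_\delta=0\quad\text{for all }\delta\leq1 .
\end{equation}
The isomorphisms of deformation spaces in Theorem~\ref{thm:DWZ} are induced by the substitution $ab\mapsto[ab]$, by a graded right equivalence, and by the inclusion of the reduced part. All of these preserve degrees. Hence \emph{condition $(*)$ is invariant under graded mutation}.

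\begin{lemma}\label{lem:cycles}
Let $(Q,W,d)$ be a reduced graded QP satisfying $(*)$.
\begin{enumerate}
\item Every $2$-cycle of $Q$ has degree at least two.
\item If $\Jac(Q,W)$ is finite dimensional, then $Q$ has no $2$-cycles.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $ab$ be a $2$-cycle. The sum of the coefficients of $ab$ and $ba$ is a continuous linear form on $\widehat{KQ}$ which vanishes on commutators and on $\mm^3$. Modulo $\mm^3$, the Jacobian ideal is spanned by the elements $\partial_cW$. These involve no closed paths, since $Q$ has no loops. So the form descends to $\Def(Q,W)$, and the class of $ab$ is non-zero. Now apply $(*)$.

(2) Suppose that there is a $2$-cycle on the vertices $i$ and $j$, and let $Q'$ be the full subquiver on these two vertices. Every cycle of $Q'$ is a product of $2$-cycles. By (1) it has degree at least two, so it does not occur in $W$. Therefore $\Jac(Q,W)$ maps onto $\widehat{KQ'}$, which is infinite dimensional.
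\end{proof}

No cycle of $Q_\Delta$ contains a bridge. So, up to rotation, every cycle of $Q_\Delta$ is a product of \emph{triangles} $w_lr_{lp}u_p$ from one copy of $Q_F$.

\begin{proposition}\label{prop:nondeg}
The QP $(Q_\Delta,W_\Delta)$ is non-degenerate over every algebraically closed field $K$.
\end{proposition}

\begin{proof}
The only cycles of degree at most one are the triangles, and these lie in the Jacobian ideal up to rotation. So $(*)$ holds over every field.

Over $\CC$ the Jacobian algebra is finite dimensional, by Proposition~\ref{prop:derived}. Both this property and $(*)$ are preserved by graded mutation. By Lemma~\ref{lem:cycles}(2), the QP is non-degenerate over $\CC$.

We claim that each sequence of graded mutations is defined over $K$, and yields the same graded quiver as over $\CC$. Suppose that this holds for a given sequence. The resulting quiver has no $2$-cycles, so we can mutate once more. The graded quiver of the premutation is the same over both fields. Let $n(i,j,\delta)$ be its number of arrows $i\to j$ of degree $\delta$. Over either field, the reduction subtracts the same number from $n(i,j,\delta)$ and from $n(j,i,1-\delta)$. By Lemma~\ref{lem:cycles}(1), one of the two results is zero. So the mutated quiver has
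\[
\max\{0,\ n(i,j,\delta)-n(j,i,1-\delta)\}
\]
arrows $i\to j$ of degree $\delta$, over either field. This proves the claim, and with it the proposition.
\end{proof}

\subsection{Uniqueness of the homogeneous potential}

\begin{lemma}\label{lem:unique}
Let $W'$ be a non-degenerate potential on $Q_\Delta$ which is homogeneous of degree one for some grading $d'$. Then $\Jac(Q_\Delta,W')\simeq\Jac(Q_\Delta,W_\Delta)$.
\end{lemma}

\begin{proof}
Consider a triangle $w_lr_{lp}u_p$. After premutation at $p$, the only arrows between $o$ and $l$ are $w_l$ and $[r_{lp}u_p]$. They form a $2$-cycle, which the reduction removes only if the triangle has non-zero coefficient in $W'$. Hence every triangle occurs in $W'$, and has degree one for $d'$. A product of $m$ triangles then has degree $m$, so no other cycle occurs in $W'$. Each arrow $r_{lp}$ lies on exactly one triangle. Rescaling these arrows transforms $W'$ into $W_\Delta$, up to rotation of cycles.
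\end{proof}

\section{An invariant of mutation}\label{sec:invariant}

\subsection{Ordering the prime ideals}

\begin{definition}
Let $B$ be a ring with Jacobson radical $J$. Denote by $\Xx(B)$ the set of prime ideals of $B$ which do not contain $J$. Suppose that this set is finite. An enumeration $\pp_1,\dots,\pp_n$ of $\Xx(B)$ is \emph{null} if
\[
(\pp_1\cap J)^N(\pp_2\cap J)^N\cdots(\pp_n\cap J)^N=0
\]
for some $N\geq1$. We write $\pp\prec\qq$ if $\pp$ precedes $\qq$ in every null enumeration.
\end{definition}

Ideals and their products are taken here in the purely algebraic sense, even if $B$ carries a topology.

\begin{lemma}\label{lem:corner}
Let $e\in B$ be an idempotent with $J\subseteq BeB$. Then $\pp\mapsto e\pp e$ is a bijection $\Xx(B)\to\Xx(eBe)$. If these sets are finite, it identifies their null enumerations.
\end{lemma}

\begin{proof}
The radical of $eBe$ is $eJe$. It is standard that $\pp\mapsto e\pp e$ is a bijection from the primes of $B$ not containing $e$ to the primes of $eBe$, with inverse $\qq\mapsto\{y\mid eByBe\subseteq\qq\}$. A prime containing $e$ contains $J$. A prime $\pp$ not containing $e$ contains $J$ if and only if it contains $(BeB)J(BeB)$, that is, if and only if $eJe\subseteq e\pp e$. This proves the first assertion.

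Let $I\subseteq J$ be an ideal. Since $I\subseteq BeB$, we have
\[
I^{2N+1}\subseteq(BeB\cdot I)^N\,BeB=B(eIe)^NB .
\]
For $I_h=\pp_h\cap J$ it follows that
\[
I_1^{2N+1}\cdots I_n^{2N+1}\subseteq B\,(eI_1e)^N\cdots(eI_ne)^N\,B\subseteq I_1^N\cdots I_n^N .
\]
As $eI_he=e\pp_he\cap eJe$, the second assertion follows.
\end{proof}

The radical of a Jacobian algebra is generated, as a right ideal, by the finitely many arrows. So the lemma applies to any sum $e$ of vertex idempotents which includes at least one endpoint of each arrow.

\begin{proposition}\label{prop:invariant}
Let $(Q,W)$ and $(Q',W')$ be related by a sequence of mutations, and suppose that $\Xx(\Jac(Q,W))$ is finite. Then there is a bijection $\Xx(\Jac(Q,W))\to\Xx(\Jac(Q',W'))$ which identifies the relations $\prec$.
\end{proposition}

\begin{proof}
For a mutation at $i$, apply Lemma~\ref{lem:corner} with $e=1-e_i$ to both Jacobian algebras, and use Theorem~\ref{thm:DWZ}.
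\end{proof}

\subsection{Recovering the tree}

\begin{proposition}\label{prop:recover}
Suppose that $K$ has characteristic two. Then there is a bijection $a\mapsto\pp_a$ from the vertices of $\Delta$ to $\Xx(\Jac(Q_\Delta,W_\Delta))$, such that $\pp_a\prec\pp_b$ if and only if $\Delta$ contains a path of positive length from $a$ to $b$.
\end{proposition}

\begin{proof}
The Jacobian algebra is the completion of $\widetilde\Lambda_\Delta$ with respect to path length. By Lemma~\ref{lem:corner} we may replace it by its corner $B$ at all the points and lines. We now write $f_a$ for the idempotent of the copy $a$ in $B$. Then $f_aBf_a=\widehat E$, and $\bigoplus_{a\neq b}f_aBf_b$ is a nilpotent ideal with quotient $\prod_a\widehat E$. By Proposition~\ref{prop:two}, the elements of $\Xx(B)$ are the ideals
\[
\pp_a=\{y\in B\mid f_ayf_a=0\}.
\]
Let $a_1,\dots,a_n$ be an enumeration of the vertices of $\Delta$. We claim that $\pp_{a_1},\dots,\pp_{a_n}$ is null if and only if $i<j$ for every arrow $a_i\to a_j$.

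Suppose that this condition on the arrows holds. Then $B$ is an upper triangular matrix ring with respect to $f_{a_1},\dots,f_{a_n}$, and $\pp_{a_h}$ consists of the matrices whose $h$-th diagonal entry is zero. By induction on $h$, the first $h$ columns of every element of $\pp_{a_1}\cdots\pp_{a_h}$ vanish. So $\pp_{a_1}\cdots\pp_{a_n}=0$.

Suppose instead that there is an arrow $a_i\to a_j$ with $j<i$, and let $\beta$ be its bridge. Let $c$ and $c'$ be closed paths of length four at $x$, in the copies of $H$ indexed by $a_i$ and $a_j$ respectively. Both lie in the radical $J$ of $B$. We have $c\in\pp_{a_h}$ for $h\leq j$, and $c'\in\pp_{a_h}$ for $h>j$. Hence, for every $N\geq1$,
\[
c^{Nj}\,\beta\,c'^{\,N(n-j)}\in(\pp_{a_1}\cap J)^N\cdots(\pp_{a_n}\cap J)^N .
\]
Under \eqref{eq:tensor} this element is $c^{Nj}\otimes c'^{\,N(n-j)}$, which is non-zero by Proposition~\ref{prop:two}. This proves the claim.

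So the null enumerations are the linear extensions of the partial order defined by the paths of $\Delta$. A finite partial order is the intersection of its linear extensions.
\end{proof}

\begin{theorem}\label{thm:separate}
If $Q_\Delta$ and $Q_{\Delta'}$ are mutation equivalent, then $\Delta\simeq\Delta'$ as oriented trees.
\end{theorem}

\begin{proof}
Work over an algebraically closed field of characteristic two. Choose a sequence of quiver mutations leading from $Q_\Delta$ to a quiver isomorphic to $Q_{\Delta'}$. By Proposition~\ref{prop:nondeg} it lifts to a sequence of graded mutations of $(Q_\Delta,W_\Delta,d)$. The result is a non-degenerate graded QP with quiver $Q_{\Delta'}$. By Lemma~\ref{lem:unique}, its Jacobian algebra is isomorphic to $\Jac(Q_{\Delta'},W_{\Delta'})$.

By Propositions~\ref{prop:invariant} and~\ref{prop:recover}, the partial orders defined by $\Delta$ and $\Delta'$ are isomorphic. An oriented tree is the Hasse diagram of its partial order.
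\end{proof}

This completes the proof of Theorem~\ref{thm:A}.

\begin{proof}[Proof of Corollary~\ref{cor:A}]
The graph $A_n$ has $2^{n-1}$ orientations and two automorphisms. So it has at least $2^{n-2}$ pairwise non-isomorphic orientations, and we apply Theorem~\ref{thm:A} to them. By Proposition~\ref{prop:nondeg}, any sequence of mutations of their QPs over $k$, graded or not, induces a sequence of quiver mutations.
\end{proof}

\begin{example}
The oriented trees
\[
\bullet\to\bullet\to\bullet,\qquad \bullet\to\bullet\leftarrow\bullet,\qquad \bullet\leftarrow\bullet\to\bullet
\]
give three derived equivalent algebras with $45$ simple modules. Their common cluster category contains three cluster-tilting objects, all images of tilting complexes, whose quivers lie in different mutation classes. By \cite{KY} and Proposition~\ref{prop:nondeg}, mutating these objects mutates their quivers. So they lie in different components of the cluster-tilting graph, and no autoequivalence takes one of these components to another. In particular no two of the algebras satisfy the compatibility condition of \cite[Definition~8.5]{AO1}.
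\end{example}

\section{The cluster category of the Fano algebra}\label{sec:cluster}

In this section the ground field is $k$. Let $\Cc=\Cc_F$, and let $T=T'\oplus T_o$ be the canonical cluster-tilting object. Here $T'$ is the sum of the objects $T_i$ attached to the points and lines, so that $\End(T')=E$.

We use the following standard facts \cite{KR,IY}. Every object of $\Cc$ is the cone of a morphism in $\add T$, and $\Hom(T,-)$ induces an equivalence from $\Cc/(T[1])$ to the category of finite dimensional $A$-modules. Each summand $T_i$ can be replaced by exactly one other indecomposable object $T_i^*$ to give a cluster-tilting object. The middle terms of the two exchange triangles are given by the arrows of $Q_F$ ending and starting at $i$. We also use that a rigid object is determined by its index \cite[Theorem~2.3]{DK}, where the index of the cone of a morphism $T^1\to T^0$ in $\add T$ is $[T^0]-[T^1]\in K_0(\add T)$.

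\subsection{Periodicity}

\begin{lemma}\label{lem:periodic}
For every point or line $i$ we have $T_i[2]\simeq T_i$.
\end{lemma}

\begin{proof}
The $E$-module $\Hom(T',T_i[2])\simeq D\Hom(T_i,T')$ is the injective module at $i$. Since $E$ is symmetric, it is isomorphic to the projective module $\Hom(T',T_i)$. By the Yoneda lemma, the isomorphism is induced by a morphism $T_i\to T_i[2]$. Complete this to a triangle
\[
Z\to T_i\to T_i[2]\to Z[1].
\]
As $\Hom(T',T_i[1])=0$, the long exact sequence gives $\Hom(T',Z)=0$ and $\Hom(T',Z[1])=0$.

The only indecomposable $A$-module supported at $o$ is simple. So the indecomposable objects $Y$ with $\Hom(T',Y)=0$ are the summands of $T[1]$ and the object $T_o^*[1]$. It follows that $Z\in\add(T\oplus T_o^*)$. Every indecomposable summand of $T\oplus T_o^*$ receives a non-zero morphism from $T'$; for $T_o$ and $T_o^*$ this is seen from the exchange triangles. Hence $Z=0$.
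\end{proof}

Call a rational-valued function on the objects of $\Cc$ \emph{additive} if it is additive on triangles. Put
\[
\chi(X,Y)=\dim\Hom(X,Y)-\dim\Hom(X,Y[1]).
\]
If $X[2]\simeq X$, then the long exact sequences of $\Hom(X,-)$ have period six, so $\chi(X,-)$ is additive. Define the \emph{rank} by $\rk=\frac12\chi(T_x,-)$. It is additive by Lemma~\ref{lem:periodic}, and $\rk T_i=1$ for $i\neq o$ by Proposition~\ref{prop:odd}.

\begin{lemma}\label{lem:rank}
Every additive function is a multiple of $\rk$. Moreover $T_o[2]\simeq T_o$.
\end{lemma}

\begin{proof}
An additive function $\varphi$ is determined by the numbers $\varphi_i=\varphi(T_i)$. It takes the same value on the middle terms of the two exchange triangles at a vertex. Therefore
\[
\sum_{l\ni p}\varphi_l=\varphi_o\quad\text{for each point }p,\qquad
\sum_{p\in l}\varphi_p=\varphi_o\quad\text{for each line }l.
\]
Summing the first equation over the points of a line $l$ gives $2\varphi_l+\sum_m\varphi_m=3\varphi_o$, where $m$ runs over all lines. So the $\varphi_l$ all agree, and equal $\varphi_o/3$. The same holds for the points. This proves the first assertion, and shows that $\rk T_o=3$ and $\rk T_o^*=7-3=4$.

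The cluster-tilting object $T[2]$ contains $T'$, so $T_o[2]$ is isomorphic to $T_o$ or to $T_o^*$. Its rank is $3$.
\end{proof}

Thus $T[2]\simeq T$, so $A$ is selfinjective. By \cite{IO} this means that $F$ is $2$-representation-finite, in agreement with \cite{JSV}.

\subsection{The cluster-tilting graph}

\begin{theorem}\label{thm:rank}
If $X\oplus Y$ is a rigid object of $\Cc_F$, then
\[
\dim\Hom(X,Y)=2\rk X\rk Y .
\]
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:periodic} and~\ref{lem:rank}, the rigid objects $X$ and $X[2]$ have the same index, so they are isomorphic. Hence $\chi(X,-)$ is additive, and it equals $\chi(X,T_x)\rk$. The Calabi--Yau property gives
\[
\chi(X,T_x)=\dim\Hom(T_x,X[2])-\dim\Hom(T_x,X[1])=2\rk X .
\]
Finally $\chi(X,Y)=\dim\Hom(X,Y)$, since $X\oplus Y$ is rigid.
\end{proof}

\begin{corollary}\label{cor:disconnected}
No sequence of mutations leads from $T$ to $T[1]$. The quiver $Q_F$ has no reddening sequence.
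\end{corollary}

\begin{proof}
By Theorem~\ref{thm:rank}, the ranks of the indecomposable summands of a cluster-tilting object are non-zero and have a common sign. A mutation keeps fourteen of the fifteen summands, so it preserves this sign. The sign is positive for $T$ and negative for $T[1]$.

For the second assertion take $k=\CC$. At the end of a reddening sequence the $c$-vectors, and hence the $g$-vectors, are the negatives of the unit vectors \cite[Proposition~2.10]{BDP}. For a non-degenerate QP, the $g$-vectors are the indices of the summands of the mutated cluster-tilting object \cite{Pla1}. A reddening sequence would therefore lead from $T$ to a cluster-tilting object whose summands have negative rank.
\end{proof}

\begin{remark}
Three questions are not settled here.
\begin{enumerate}
\item The potential $W_F$ is not rigid, since the trace form $t$ is non-zero on closed paths of length six. Our examples therefore do not decide whether the cluster-tilting graph is connected for rigid potentials, or for quivers with a reddening sequence.
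\item We do not know whether the $\tau_2$-finite algebras of global dimension two in a single derived equivalence class can meet infinitely many mutation classes.
\item The algebras $\Lambda_\Delta$ are not $\tau_2$-finite in characteristic two, so they give no counterexample over such fields.
\end{enumerate}
\end{remark}

\end{document}
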